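\documentclass{amsart}

\newcommand{\1}{{\bf 1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{\partial}
\newcommand{\CD}{{\C[\partial]}}
\newcommand{\Lie}{{\mathit{Lie}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Finite Vertex Algebras and Products of Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of D'Andrea's theorem that a finite reduced
vertex algebra is nilpotent as a Lie conformal algebra. The proof
yields more: in every finite vertex algebra $V$, the ideal $[V,V]$
has square zero.
\end{abstract}

\maketitle

\tableofcontents

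\section{Introduction}

This note is about vertex algebras that are \emph{finite}, that is,
finitely generated as modules over the polynomial ring $\CD$ in the
translation operator. The commutators of the fields of a vertex
algebra $V$ are recorded by its $\lambda$-bracket, which makes $V$
into a Lie conformal algebra $V^\Lie$. When this bracket is zero, $V$
is just a commutative associative algebra with a derivation
\cite{B,K}. A finite vertex algebra can have a non-zero bracket, but
D'Andrea \cite[Theorem 5.1]{D2} proved that $V^\Lie$ is nilpotent
whenever $V$ is finite and reduced.

His proof has three stages. The first shows that $V^\Lie$ is
solvable. It uses the classification of finite simple Lie conformal
algebras \cite{DK}, the central extensions of the Virasoro conformal
algebra, and a differential equation that excludes the Virasoro case.
The second uses the conformal Lie theorem to show that generalized
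weight spaces of non-zero weight are ideals of square zero. The third
modifies an element whose adjoint action is not nilpotent until it
has a non-zero weight, and concludes by the conformal Engel theorem.
D'Andrea and Marchei \cite{DM} later showed that the lower central
series of any finite vertex algebra stabilizes on an ideal of square
zero. This implies the theorem again, but their argument starts from
the solvability proved in \cite{D2}. For recent work on the resulting
Cartan subalgebras, see Omirov and Tan \cite{OT}.

I replace all three stages by one computation, which shows that
\begin{equation}\label{square}
[V,V]\cdot[V,V]=0
\end{equation}
in every finite vertex algebra. I have not found this identity in the
literature. The idea is that the composition $a_\lambda b_{\mu-\lambda}$
of two adjoint actions has bounded degree in $\lambda$ when $V$ is
finite. If it is applied to a product $Y(c,z)d$ and expanded by the
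Leibniz rule, the two cross terms carry factors $e^{\lambda z}$ and
$e^{-\lambda z}$, and the degree bound forces them to vanish.

The ingredients have earlier sources. The Leibniz rule in question is
the generalized Wick formula of \cite{BK,D1}. Separating
$e^{\lambda z}$ from polynomials in $\lambda$ is the method by which
D'Andrea \cite{D1} proved that $[V,V]$ is an ideal. The degree bound
is the standard reason why the conformal endomorphisms of a finite
module form a conformal algebra \cite{DK,K}. Looking at the cross
terms of a product of two derivations is familiar from Posner's work
on prime rings \cite{P}. The step added here is to apply the Wick
formula twice while keeping the sum of the two parameters fixed. The
only result used without proof is the commutator formula
\eqref{commutator}.

Section \ref{generalities} fixes the notation and derives the Wick
formula. Section \ref{exponentials} contains a lemma on exponentials
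and deduces that $[V,V]$ is an ideal. In Section \ref{mainsection} I
prove \eqref{square} (Theorem \ref{key}) and D'Andrea's theorem
(Theorem \ref{main}). The solvability of finite vertex algebras and
the commutativity of the simple ones, which are intermediate steps in
\cite{D2}, follow as Corollary \ref{consequences}.

\section{Generalities on vertex algebras and $\lambda$-brackets}
\label{generalities}

\subsection{Vertex algebras}

All vector spaces are over $\C$, and \cite{K} is the general
reference.

\begin{defn}
A \emph{vertex algebra} consists of a vector space $V$, a vector
$\1\in V$, an operator $\D\in\End V$, and a linear map
\[
a\mapsto Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}\in(\End V)[[z,z^{-1}]],
\]
such that for all $a,b\in V$:
\begin{itemize}
\item $Y(a,z)b\in V((z))$;
\item $Y(\1,z)=\id_V$ and $Y(a,z)\1\in a+zV[[z]]$;
\item $[\D,Y(a,z)]=Y(\D a,z)=\frac{d}{dz}Y(a,z)$;
\item $(z-w)^N[Y(a,z),Y(b,w)]=0$ for some $N\geq0$.
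\end{itemize}
It is \emph{finite} if $V$ is finitely generated over $\CD$.
\end{defn}

The axioms imply the usual commutator formula \cite{K}: for $a,b\in V$
and $m\geq0$,
\begin{equation}\label{commutator}
[a_{(m)},Y(b,z)]=\sum_{j=0}^m\binom{m}{j}z^{m-j}\,Y(a_{(j)}b,z).
\end{equation}

\subsection{Ideals and nilpotence}

For subspaces $A,B\subset V$, let $A\cdot B$ be the span of the
elements $a_{(n)}b$ with $a\in A$, $b\in B$, $n\in\Z$, and let $[A,B]$
be the span of those with $n\geq0$. An \emph{ideal} is a
$\CD$-submodule $I$ with $I\cdot V\subset I$. It is \emph{abelian} if
$I\cdot I=0$. As in \cite{D2}, we call $V$ \emph{reduced} if its only
abelian ideal is $0$. An abelian ideal consists of nilpotent elements
and lies in the nilradical, so this condition holds if $V$ has no
non-zero nilpotent elements, or if its nilradical is zero.

The vertex algebra $V$ is \emph{commutative} if $[V,V]=0$. The Lie
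conformal algebra $V^\Lie$ is \emph{nilpotent} if the series
$V^{[0]}=V$, $V^{[n+1]}=[V,V^{[n]}]$ reaches $0$, and \emph{solvable}
if the series $V^{(0)}=V$, $V^{(n+1)}=[V^{(n)},V^{(n)}]$ does.

\subsection{The $\lambda$-bracket}

We write the $\lambda$-bracket as an operator
$a_\lambda:V\to V[\lambda]$:
\[
a_\lambda b=[a\,_\lambda\,b]=\sum_{n\geq0}\frac{\lambda^n}{n!}\,a_{(n)}b.
\]
Since $[\D,a_{(n)}]=-na_{(n-1)}$, we have
\begin{equation}\label{shift}
a_\lambda\,\D=(\D+\lambda)\,a_\lambda.
\end{equation}
All operations are extended $\C[\lambda]$-linearly, and $a_\lambda$
acts on series in $z$ coefficient by coefficient. Summing
\eqref{commutator} over $m\geq 0$ with weights $\lambda^m/m!$ gives
the generalized Wick formula \cite{BK,D1}:
\begin{equation}\label{wick}
a_\lambda\bigl(Y(b,z)c\bigr)
=e^{\lambda z}\,Y(a_\lambda b,z)c+Y(b,z)\,a_\lambda c
\qquad(a,b,c\in V).
\end{equation}

This is an identity in $V[\lambda]((z))$, the space of Laurent series
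in $z$ whose coefficients are polynomials in $\lambda$. The series for
which these polynomials have \emph{bounded} degree form the subspace
$V((z))[\lambda]$. For instance, $Y(u,z)v\in V((z))[\lambda]$ for all
$u,v\in V[\lambda]$. The proof rests on the difference between these
two spaces.

\section{Separation of exponentials}\label{exponentials}

The case $Q=0$ of the following lemma is \cite[Lemma 4.1]{D1}.

\begin{lemma}\label{separate}
Let $W$ be a vector space, and let $P,Q,R\in W((z))[\lambda]$ satisfy
\[
e^{\lambda z}P+e^{-\lambda z}Q=R
\]
in $W[\lambda]((z))$. Then $P=0$.
\end{lemma}

\begin{proof}
Put $D=d/d\lambda$, and choose $N\geq 1$ larger than the degrees of
$Q$ and $R$ in $\lambda$. The operator $D^N(D+z)^N$ kills both $R$ and
$e^{-\lambda z}Q$. Applying it to the equation and cancelling
$e^{\lambda z}$, we get
\[
(D+z)^N(D+2z)^NP=0.
\]
If $P$ were non-zero, with leading coefficient $p\in W((z))$ as a
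polynomial in $\lambda$, the left-hand side would have leading
coefficient $(2z^2)^Np\neq0$.
\end{proof}

The next statement and its proof are due to D'Andrea
\cite[Theorem 5.1]{D1}.

\begin{lemma}\label{ideal}
For every subspace $U$ of a vertex algebra $V$, the subspace $I=[U,V]$
is an ideal.
\end{lemma}

\begin{proof}
Take $a\in U$ and $b,c\in V$, and reduce \eqref{wick} modulo $I$. The
left-hand side becomes zero. By Lemma \ref{separate}, with $W=V/I$ and
$Q=0$, so does $Y(a_\lambda b,z)c$. Hence $I\cdot V\subset I$. In
particular $\D u=u_{(-2)}\1\in I$ for all $u\in I$.
\end{proof}

\section{Commutativity of finite reduced vertex algebras}
\label{mainsection}

Our goal is \cite[Theorem 5.1]{D2}, in the following form.

\begin{thm}\label{main}
If $V$ is a finite reduced vertex algebra, then $[V,V]=0$. In
particular, $V^\Lie$ is nilpotent.
\end{thm}

We deduce it from a statement in which $V$ need not be reduced.

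\begin{thm}\label{key}
If $V$ is a finite vertex algebra, then $[V,V]\cdot[V,V]=0$.
\end{thm}

\begin{proof}
Fix $a,b\in V$ and $\mu\in\C$, and consider the composition
\[
F=a_\lambda\,b_{\mu-\lambda}:V\to V[\lambda].
\]
By \eqref{shift} we have $F\D=(\D+\mu)F$. So if $v_1,\dots,v_r$
generate $V$ over $\CD$, then
\[
F\Bigl(\sum_i p_i(\D)v_i\Bigr)=\sum_i p_i(\D+\mu)\,Fv_i
\]
for all polynomials $p_i$. As $p_i(\D+\mu)$ does not involve
$\lambda$, the degree of $Fv$ in $\lambda$ is bounded independently of
$v\in V$. Therefore
\begin{equation}\label{bounded}
F\bigl(Y(c,z)d\bigr)\in V((z))[\lambda]\qquad\text{for all }c,d\in V.
\end{equation}

On the other hand, using \eqref{wick} first for $b_{\mu-\lambda}$ and
then for $a_\lambda$ gives
\begin{equation}\label{twice}
\begin{split}
F\bigl(Y(c,z)d\bigr)&-e^{\mu z}\,Y(Fc,z)d-Y(c,z)Fd\\
&=e^{\lambda z}\,Y(a_\lambda c,z)\,b_{\mu-\lambda}d
+e^{-\lambda z}e^{\mu z}\,Y(b_{\mu-\lambda}c,z)\,a_\lambda d.
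\end{split}
\end{equation}
The left-hand side lies in $V((z))[\lambda]$ by \eqref{bounded}, so
Lemma \ref{separate} yields
\[
Y(a_\lambda c,z)\,b_{\mu-\lambda}d=0.
\]
Since $\mu$ is arbitrary, the polynomial
$Y(a_\lambda c,z)\,b_\nu d\in V((z))[\lambda,\nu]$ vanishes at every
point of $\C^2$. Its coefficients are thus zero, which means that
$Y(a_{(m)}c,z)\,b_{(n)}d=0$ for all $m,n\geq0$ and all $a,b,c,d\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ideal} and Theorem \ref{key}, $[V,V]$ is an abelian
ideal. Since $V$ is reduced, this ideal is zero.
\end{proof}

We also recover \cite[Theorems 3.2 and 3.3]{D2}, with a uniform bound
on the derived length.

\begin{cor}\label{consequences}
Let $V$ be a finite vertex algebra.
\begin{enumerate}
\item $V$ is an extension of a commutative vertex algebra by an
abelian ideal.
\item $V^\Lie$ is solvable, and in fact $V^{(2)}=0$.
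\item If $V$ is simple, then it is commutative.
\end{enumerate}
\end{cor}

\begin{proof}
The ideal $I=[V,V]$ is abelian and $V/I$ is commutative, which is (1).
For (2), note that $V^{(2)}=[I,I]\subset I\cdot I=0$. If $V$ is
simple, then $\1_{(-1)}\1=\1\neq0$ shows that $I\neq V$, so $I=0$.
\end{proof}

\begin{rem}
The bound in (2) is attained, because \cite[Example 2.2]{D2} is a
non-commutative finite vertex algebra. Moreover, solvability cannot be
improved to nilpotence, by an example in \cite[Section 5]{DM}.
\end{rem}

\begin{rem}
Finiteness was used only to obtain \eqref{bounded}, and for this it is
enough that $V$ have finite rank over $\CD$. Indeed, suppose that
$M=\sum_{i=1}^r\CD v_i$ is such that $V/M$ is torsion. Treat $\mu$ as
an indeterminate, and let $N$ bound the degrees in $\lambda$ of the
$Fv_i\in V[\lambda,\mu]$. Given $v\in V$, choose a monic polynomial
$p$ with $p(\D)v\in M$. Then $p(\D+\mu)Fv=F(p(\D)v)$ has degree at
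most $N$ in $\lambda$. The operator $p(\D+\mu)$ is monic in $\mu$,
hence injective on $V[\mu]$, so $Fv$ also has degree at most $N$ in
$\lambda$. Specializing $\mu$ gives \eqref{bounded}. Theorems
\ref{main} and \ref{key} and Corollary \ref{consequences} therefore
hold for all vertex algebras of finite rank.
\end{rem}

\begin{rem}
The same three statements hold for vertex superalgebras. For
homogeneous elements, the only change is that some terms of
\eqref{wick} and \eqref{twice} acquire a sign, and Lemma
\ref{separate} applies as before.
\end{rem}

\end{document}
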